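\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Base}{\mathcal{B}}
\newcommand{\Eff}{\mathcal{E}\mathit{ff}}
\newcommand{\Asm}{\mathcal{A}\mathit{sm}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\tr}{\mathrm{sup}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}
\newcommand{\PiS}{\ax{$\Pi$S}}
\newcommand{\PiE}{\ax{$\Pi$E}}
\newcommand{\Fk}[1]{\ax{F$_{#1}$}}
\newcommand{\rz}[1]{\|#1\|}

\title{Exponentiation and W-types in Predicative Realizability Categories}
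\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the realizability construction that van den Berg and Moerdijk \cite{BM2} developed for a predicative version of algebraic set theory \cite{JM}. Our aim is to determine, for each of the additional axioms they consider, exactly when it holds in the realizability category. The axioms are listed in Appendix A.

To explain the problem, we recall the construction. One starts from a predicative category with small maps $(\E,\Sm)$, whose objects are thought of as classes and whose small maps are thought of as families of sets. One forms the category $\Asm_\E$ of assemblies over $\E$, and then its exact completion $\Eff_\E$, in which bounded equivalence relations have quotients. The main result of \cite{BM2} is the following.

\begin{theorem}[\cite{BM2}]\label{old}
The pair $(\Eff_\E,\Sm_\E)$ is again a predicative category with small maps. It inherits from $(\E,\Sm)$ each of the axioms of full separation \ax{M}, power sets \ax{PS} and fullness \ax{F}.
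\end{theorem}

Two axioms are missing here: the exponentiation axiom \PiS, and the axiom \ax{WS} that W-types of small signatures are small. Both pass to the assemblies \cite[Section 3]{BM2}, but in \cite[Section 6.5]{BM1} it is conjectured that they are not stable under exact completion. Van den Berg and Moerdijk later showed that both are stable under exact completion and realizability if one also assumes the Axiom of Multiple Choice \ax{AMC} (see \cite{BM4}, and also \cite{PT}). As far as we know, this is the best result available. It does not show what happens to exponentiation on its own, because \ax{AMC} and \PiS{} together imply \ax{F}.

An example shows where the difficulty lies. Write $\nabla Y$ for the assembly in which all elements of $Y$ have the same realizer. Let $Q$ be the quotient of $\nabla\ZZ$ by the equivalence relation for which $n$ realizes $m\sim m'$ iff $|m-m'|\le n$. A Dedekind real $r$ in $\E$ determines a map $\nabla\NN\to Q$, sending $n$ to the common class of the integers at distance less than $1$ from $nr$. Two reals $r,r'$ give the same map only if the sequence $nr-nr'$ is bounded, that is, only if $r=r'$. So the Dedekind reals of $\E$ are hidden in an exponential of two small objects of $\Eff_\E$. But Lubarsky and Rathjen \cite{LR} have shown that exponentiation does not suffice to make the Dedekind reals a set.

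This suggests a new axiom. Let $A$ and $B$ be sets, and let $B$ carry a reflexive and symmetric relation, which we view as a graph. Call a total relation from $A$ to $B$ an \emph{approximate function} if any two of its values at the same argument are adjacent. The axiom \Fk{k} asks for a set $C$ of total relations such that the $k$-neighbourhood of each approximate function contains a member of $C$. \emph{Coarse fullness} \ax{CF} says that this can be achieved for some $k$. The precise definitions are in Section 2, where we also show that
\[ \ax{F}\Leftrightarrow\Fk{0}\Rightarrow\Fk{1}\Rightarrow\Fk{2}\Rightarrow\dots\Rightarrow\ax{CF}\Rightarrow\PiS. \]
Our main result is:

\begin{theorem}\label{main}
Let $(\E,\Sm)$ be any predicative category with small maps.
\begin{itemize}
\item[(i)] $\Eff_\E$ satisfies \PiS{} if and only if $\E$ satisfies \ax{CF}.
\item[(ii)] $\Eff_\E$ satisfies \ax{WS} if and only if $\E$ satisfies \ax{WS} and \ax{CF}.
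\item[(iii)] Each of \ax{M}, \ax{PS}, \ax{F}, \Fk{k} and \ax{CF} holds in $\Eff_\E$ if and only if it holds in $\E$.
\end{itemize}
\end{theorem}

The preservation of \ax{M}, \ax{PS} and \ax{F} in (iii) is of course Theorem \ref{old}. An immediate consequence of Theorem \ref{main} is that no choice principle is needed to preserve W-types in the setting of \textbf{CZF}, where fullness holds:

\begin{corollary}
The combination of \ax{WS} and \ax{F} is stable under realizability. Among the properties of predicative categories with small maps that are stable under realizability, \ax{CF} is the weakest implying \PiS, and the conjunction of \ax{WS} and \ax{CF} is the weakest implying \ax{WS}.
\end{corollary}

One may wonder whether \ax{CF} is just exponentiation or fullness in disguise. It is neither, and no fixed value of $k$ can take its place.

\begin{theorem}\label{strict}
For every $l\in\{1,2,\dots,\infty\}$ there is a predicative category with small maps $(\E_l,\Sm_l)$ satisfying \ax{M}, \PiS{} and \ax{WS}, such that
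\begin{itemize}
\item[(i)] for finite $l$, it satisfies \Fk{l} but not \Fk{l-1};
\item[(ii)] for $l=\infty$, it does not satisfy \ax{CF}.
\end{itemize}
\end{theorem}

For finite $l$ the realizability category over $\E_l$ therefore satisfies \PiS{} and \ax{WS}, although \ax{F} and \ax{AMC} fail in $\E_l$. The case $l=\infty$ proves the conjecture from \cite{BM1}:

\begin{corollary}\label{conj}
Neither \PiS{} nor \ax{WS} is stable under realizability or under exact completion, even in the presence of \ax{M}. Moreover, the model of set theory in $\E_\infty$ validates Exponentiation, while the one in its realizability category does not.
\end{corollary}

Two of our tools come from earlier work. To handle W-types we view them as the well-founded parts of types of possibly infinite trees. This is a familiar idea: see \cite{BDM,NID}, and \cite{MS} for a related equivalence in type theory. The categories $\E_l$ are a sheaf-theoretic form of the ``settling'' semantics of \cite{LR}. Lubarsky \cite{Lub} extended this semantics to arbitrary spaces and showed that it validates Exponentiation precisely for the locally connected ones; he also mentions an unpublished categorical account by Streicher. What we add is a family of spaces that detects the constant $k$. We verify all the axioms for these models directly.

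Sections 2 and 3 analyse the axioms, Sections 4 and 5 prove Theorem \ref{main}, and Section 6 proves Theorem \ref{strict} and Corollary \ref{conj}.

\section{Coarse fullness}

In Sections 2--5, $(\E,\Sm)$ is a predicative category with small maps. We argue in its internal logic, using the following facts from \cite{BM1}. Power class objects $\Ps Y$ exist; we call their elements \emph{sets}. A map is small iff all its fibres are sets. Sets are closed under images, set-indexed unions and bounded separation, and they satisfy strong collection. If $gf$ is small, then so is $f$. All of this is stable under slicing. Since a dependent product is a bounded subobject of an exponential, \PiS{} says that in each slice the exponential of two small objects is small.

\begin{definition}
A \emph{test family} $\Phi=(X,A,B,\approx)$ consists of small maps $A\to X$ and $B\to X$ and a bounded, reflexive and symmetric relation ${\approx}\subseteq B\times_XB$.
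\end{definition}

For $k\in\NN$ we write $b\approx^kb'$ if $b$ and $b'$ are joined by a path of length $k$. Formally, this is the unique subobject of $\NN\times(B\times_XB)$ satisfying
\begin{equation}\label{paths}
b\approx^0b'\leftrightarrow b=b',\qquad
b\approx^{k+1}b'\leftrightarrow\exists b''\,(b\approx^kb''\land b''\approx b').
\end{equation}
It exists and is bounded, because $\{b':b\approx^kb'\}\in\Ps B$ can be defined by recursion on $k$. This works for any bounded relation on $B$ over $X$.

Let $\mv(A_x,B_x)$ be the class of sets $F\subseteq A_x\times B_x$ that are \emph{total}, meaning that $\forall a\,\exists b\,(a,b)\in F$. Such an $F$ is an \emph{approximate function} if $(a,b),(a,b')\in F$ implies $b\approx b'$. We put
\[ F^{[k]}=\{(a,b'):\exists b\,((a,b)\in F\land b\approx^kb')\}. \]

\begin{definition}\label{defK}
Let $K(\Phi)\subseteq\NN$ consist of those $k$ for which the following holds:
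\begin{quote}
For every $x\in X$ there is a set $C\subseteq\mv(A_x,B_x)$ such that for every approximate function $F\in\mv(A_x,B_x)$ there is a $G\in C$ with $G\subseteq F^{[k]}$.
\end{quote}
For a numeral $k$, the axiom \Fk{k} says that $k\in K(\Phi)$ for every test family $\Phi$. The axiom \ax{CF} says that $K(\Phi)\to1$ is a cover for every test family $\Phi$.
\end{definition}

It will help to have this in diagrammatic form. For a subobject $K\subseteq\NN$, a \emph{witness for $K$} consists of a cover $X'\to K\times X$, a small map $C\to X'$ and a bounded subobject $G\subseteq C\times_XA\times_XB$ with every $G_c$ total, subject to the following condition. Whenever $Z\to X'$ is a map and $F\subseteq Z\times_XA\times_XB$ is a bounded subobject with every $F_z$ an approximate function, the statement
\begin{equation}\label{generic}
\exists c\in C_{x'}\ \ G_c\subseteq F_z^{[k]}
\end{equation}
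holds for all $z\in Z$, where $x'$ and $k$ are the images of $z$.

A witness for $K$ exists iff $K\subseteq K(\Phi)$. In one direction, take for $X'$ the class of triples $(k,x,C)$ as in Definition \ref{defK}; in the other, use the sets $\{G_c:c\in C_{x'}\}$. Note that (\ref{generic}) may be checked on a cover of $Z$, and that a witness remains one if $C\to X'$ is replaced by a small map covering it.

\begin{proposition}\label{chain}
$\ax{F}\Leftrightarrow\Fk{0}$, and $\Fk{k}\Rightarrow\Fk{k+1}\Rightarrow\ax{CF}\Rightarrow\PiS$.
\end{proposition}
\begin{proof}
Applying \ax{F} to $A\times_XB\to A$ gives \Fk{0}. Conversely, given $\phi:B\to A$ over $X$, apply \Fk{0} with ${\approx}=B\times_XB$, so that all total relations are approximate functions. The members of $C$ contained in $\{(\phi b,b):b\in B_x\}$ form the set required by \ax{F}.

By reflexivity, $F^{[k]}\subseteq F^{[k+1]}$, so \Fk{k} implies \Fk{k+1}, and each of them clearly implies \ax{CF}. Finally, let $\approx$ be equality. If $F$ is a function and $G\subseteq F^{[k]}=F$ is total, then $G=F$. So the functions $A_x\to B_x$ are obtained from $C$ by bounded separation.
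\end{proof}

\begin{lemma}\label{covers}
Let $\Phi_0=(X_0,A_0,B_0,\approx_0)$ and $\Phi=(X,A,B,\approx)$ be test families. Suppose that $A_0\to X_0$ and $B_0\to X_0$ cover $A\to X$ and $B\to X$ over the same cover $X_0\to X$, and that $\approx_0$ is the inverse image of $\approx$. Then $K(\Phi_0)\subseteq K(\Phi)$.
\end{lemma}
\begin{proof}
Let $k\in K(\Phi_0)$ and $x\in X$. Take $x_0$ over $x$ and a set $C_0$ for $x_0$, and let $C$ be the set of images of its members in $A_x\times B_x$. These are total. The inverse image $F_0$ of an approximate function $F$ is an approximate function, and the image of any $G_0\subseteq F_0^{[k]}$ lies in $F^{[k]}$.
\end{proof}

\section{W-types and accessible parts}

In this section we split \ax{WS} into exponentiation and a separation principle. Unlike exponentiation, the latter causes no trouble when quotients are added.

Let $Y\to X$ be small and ${\prec}\subseteq Y\times_XY$ be bounded. A subobject $P\subseteq Y$ is \emph{progressive} if $(\forall y'\prec y\ \ y'\in P)\to y\in P$ holds for all $y$.

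\begin{lemma}\label{accexists}
There is a least progressive subobject $\Acc(\prec)\subseteq Y$. It is bounded if the W-type in $\E/X$ of the projection $\{(y',y):y'\prec y\}\to Y$, $(y',y)\mapsto y$, is small over $X$.
\end{lemma}
\begin{proof}
Let $W$ be this W-type, and call $y$ the \emph{root} of $\tr_y(t)$. Call $\tr_y(t)$ \emph{good} if for all $y'\prec y$ the tree $t(y')$ is good and has root $y'$. This is a definition by recursion of a map $W\to Y\times\Ps1$, so goodness is bounded. By induction, two good trees with the same root are equal.

Let $\Acc(\prec)$ consist of the roots of good trees. If every $y'\prec y$ is the root of a good tree $t(y')$, then $t$ is a function by uniqueness, and $\tr_y(t)$ is good. So $\Acc(\prec)$ is progressive. Induction on $W$ shows that it lies in every progressive subobject. If $W$ is small over $X$, its definition is bounded.
\end{proof}

\begin{definition}
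The axiom \ax{Acc} says that $\Acc(\prec)$ is bounded for all $Y\to X$ and $\prec$ as above.
\end{definition}

\begin{lemma}\label{acccover}
Suppose the small map $Y_0\to X_0$ covers $Y\to X$ by way of $q:Y_0\to Y$, and let $\prec_0$ be the inverse image of $\prec$. Then $\Acc(\prec_0)=q^{-1}\Acc(\prec)$. Hence one is bounded iff the other is.
\end{lemma}
\begin{proof}
The map $q$ sends the predecessors of $y_0$ onto those of $qy_0$. It follows that $q^{-1}\Acc(\prec)$ and $\forall_q\Acc(\prec_0)$ are both progressive, which gives the two inclusions. The last statement follows by pullback stability and descent.
\end{proof}

\begin{proposition}\label{split}
\ax{WS} is equivalent to the conjunction of \PiS{} and \ax{Acc}.
\end{proposition}
\begin{proof}
We work in an arbitrary slice. Assume \ax{WS}. Then \ax{Acc} holds by Lemma \ref{accexists}. For small $A$ and $B$, consider the signature with one constructor of arity $A$ and a constant for each $b\in B$. The exponential $B^A$ is the bounded subobject of its W-type consisting of the trees obtained by applying the constructor to constants. So \PiS{} holds.

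Conversely, assume \PiS{} and \ax{Acc}. Let $W$ be the W-type of a map $B\to A$ between small objects, and let $W^+$ be the W-type of the same signature with an extra constant $\bot$. Define truncations $\tau_n$, from both $W$ and $W^+$ to $W^+$, by
\[ \tau_0(w)=\bot,\qquad\tau_n(\bot)=\bot,\qquad\tau_{n+1}(\tr_a(t))=\tr_a(\tau_n\circ t). \]
This is a recursion on trees with values in $(W^+)^\NN$. Induction on $n$ gives $\tau_n\tau_{n+1}=\tau_n$. Using \PiS, define sets $S_n\in\Ps W^+$ by
\[ S_0=\{\bot\},\qquad S_{n+1}=\{\tr_a(t):a\in A,\ t:B_a\to S_n\}. \]
Then
\[ L=\Big\{m\in\prod_{n\in\NN}S_n:\forall n\ \tau_n(m_{n+1})=m_n\Big\} \]
is small, and $\tau(w)=(\tau_nw)_n$ defines a map $\tau:W\to L$.

For $m\in L$ write $m_{n+1}=\tr_{a_n}(t_n)$. The equations $\tau_{n+1}(m_{n+2})=m_{n+1}$ show that $a=a_n$ is independent of $n$, and that $m\cdot b=(t_nb)_n$ belongs to $L$ for each $b\in B_a$. Clearly $m$ is determined by $a$ and the elements $m\cdot b$. For $m=\tau(\tr_a(t))$ these data are $a$ and the elements $\tau(tb)$. By induction on $W$, it follows that $\tau$ is monic.

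Put $m'\prec m$ iff $m'=m\cdot b$ for some $b$. By induction on $W$, the image of $\tau$ lies in $\Acc(\prec)$. The image is also progressive: if every $m\cdot b$ has the form $\tau(tb)$, then $tb$ is unique, and $m=\tau(\tr_a(t))$. So $W\cong\Acc(\prec)$ is a bounded subobject of $L$, and hence small.
\end{proof}

\section{Stability and reflection}

We now turn to the realizability category, beginning with what we need from \cite[Sections 2 and 3]{BM2} and \cite[Theorem 5.2]{BM1}.

A \emph{partitioned assembly} is an object $Y$ of $\E$ with a map $Y\to\NN$, which we always write as $y\mapsto\rz y$. A morphism is a map $f$ such that $\rz{fy}$ can be computed from $\rz y$. Here and below, ``can be computed'' means that it is valid in $\E$ that there is a single index doing so for all arguments. A morphism $Y\to X$ is a cover iff from $\rz x$ one can compute the realizer of some $y$ over $x$. We call a morphism of partitioned assemblies \emph{basic} if its underlying map is small. Partitioned assemblies and basic maps are closed under pullback. We use the following facts.
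\begin{enumerate}
\item $\Asm_\E$ is a full subcategory of $\Eff_\E$, closed under subobjects. The inclusion preserves the Heyting structure and the natural numbers object, which is $\NN$ with $\rz n=n$.
\item Every object of $\Eff_\E$ is covered by a partitioned assembly. A map is small iff it is covered by a basic map.
\item The forgetful functor $\Gamma:\Asm_\E\to\E$ preserves finite limits and covers. Consequently, if a map of assemblies is small in $\Eff_\E$, its underlying map is small.
\end{enumerate}

Every subobject of a partitioned assembly $Y$ is given by a \emph{predicate} $\rho\subseteq\NN\times Y$ in $\E$. The subobject consists of the $y$ for which $\rho(y)$ is inhabited, with realizers $\langle\rz y,r\rangle$ for $r\in\rho(y)$. The logic of these predicates is Kleene realizability, in which a quantified variable $y$ contributes the realizer $\rz y$. A predicate that is bounded in $\E$ gives a bounded subobject. The converse holds locally:

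\begin{lemma}\label{normal}
\begin{enumerate}
\item Two small maps in $\Eff_\E$ with codomain $X$ can be covered by basic maps over the same cover of $X$.
\item If $Y\to X$ is basic and $R\subseteq Y$ is bounded, there is a cover $X'\to X$ by a partitioned assembly such that $R\times_XX'\subseteq Y\times_XX'$ is given by a bounded predicate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Cover the two maps separately, over $X_1\to X$ and $X_2\to X$ say, and pull back to a partitioned assembly covering $X_1\times_XX_2$.

(2) The map $R\to X$ is small, so it is covered by a basic map $D\to X'$. Then $R\times_XX'$ is the image of a map $g:D\to Y\times_XX'$ with $\Gamma g$ small. This image is given by the bounded predicate $v\mapsto\{\rz d:gd=v\}$.
\end{proof}

For $Y$ in $\E$ we let $\nabla Y$ be $Y$ with $\rz y=0$. A subobject $R\subseteq Y$ in $\E$ will be identified with the predicate $\{0\}\times R$. In this way a test family $\Phi$ in $\E$ gives a test family $\nabla\Phi$ in $\Eff_\E$.

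\begin{proposition}\label{preserve}
If $\E$ satisfies \Fk{k} or \ax{CF}, then so does $\Eff_\E$.
\end{proposition}
\begin{proof}
Let $\Phi=(X,A,B,\approx)$ be a test family in $\Eff_\E$. We will find a test family $\Phi'$ in $\E$ such that $K=K(\Phi')$, regarded as a partitioned assembly with $\rz k=k$, is contained in $K(\Phi)$. This proves both claims.

By Lemmas \ref{covers} and \ref{normal} we may assume that $A\to X$ and $B\to X$ are basic and that $\approx$ is given by a bounded predicate $\rho$. The family $\Phi'$ is indexed by $(x,e,u)\in X\times\NN\times\NN$. It is defined by $A'_{(x,e,u)}=A_x$ and
\begin{align*}
B'_{(x,e,u)}&=\{(a,b)\in A_x\times B_x: e(\rz a)=\rz b\text{ and }u(\rz a)\in\rho(b,b)\},\\
(a,b)\approx'(a',b')&\iff a=a'\text{ and }u(\rz a)\in\rho(b,b')\cap\rho(b',b).
\end{align*}
These formulas include the requirement that the applications are defined. They are bounded because $\NN$ is small.

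Call a subset $G\subseteq B'_{(x,e,u)}$ \emph{total} if it projects onto $A_x$. Total subsets correspond to the total relations from $A_x$ to $B'_{(x,e,u)}$ that relate each $a$ only to pairs with first coordinate $a$. As $\approx'$ preserves the first coordinate, a total relation contained in the $k$-neighbourhood of one of these is again of this form.

Let $k\in K$ and $x\in X$. Apply Definition \ref{defK} to each $(x,e,u)$, and then use collection over $(e,u)$, union and bounded separation. This gives a set $D$ of triples $(e,u,G)$, with $G\subseteq B'_{(x,e,u)}$ total, such that:
\begin{itemize}
\item[$(*)$] If $F'\subseteq B'_{(x,e,u)}$ is a total subset in which any two elements with the same first coordinate are related by $\approx'$, then there is $(e,u,G)\in D$ such that every element of $G$ is joined to an element of $F'$ by a $\approx'$-path of length $k$.
\end{itemize}
Let $X'$ be the class of all such triples $(k,x,D)$, realized by $\langle k,\rz x\rangle$. It covers $K\times X$. Let $C$ be the class of all $c=(k,x,D,e,u,G)$ with $(e,u,G)\in D$, realized by $\langle k,\rz x,e\rangle$. Then $C\to X'$ is basic. The bounded predicate $(a,b)\in G$ defines a relation $G_c$, whose totality is realized by means of $e$. We claim that these data form a witness for $K$.

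So let $Z\to X'$ and $F$ be as in (\ref{generic}). By Lemma \ref{normal} we may assume that $Z$ is partitioned and that $F$ is given by a bounded predicate $\varphi$. Let $z$ lie over $(k,x,D)$. Since $F$ is total, we can compute from $\rz z$ numbers $e$ and $f$ such that
\[ F'=\{(a,b)\in A_x\times B_x: e(\rz a)=\rz b\text{ and }f(\rz a)\in\varphi(z,a,b)\} \]
projects onto $A_x$. Since $F$ is an approximate function, we can then compute a number $u$ such that $u(\rz a)\in\rho(b,b')$ whenever $(a,b),(a,b')\in F'$. So $(*)$ applies to $F'$. It yields an element $c=(k,x,D,e,u,G)$, whose realizer we have computed from $\rz z$.

It remains to realize $G_c\subseteq F_z^{[k]}$. If $(a,b')\in G$, there is $(a,b)\in F'$ and a path of length $k$ from $b$ to $b'$, all of whose points have realizer $e(\rz a)$ and all of whose steps have realizer $u(\rz a)$. Iterating realizers for (\ref{paths}), we compute from $k$ and these two numbers a realizer of $b\approx^kb'$. Together with $e(\rz a)$ and $f(\rz a)$, it realizes $(a,b')\in F_z^{[k]}$.
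\end{proof}

\begin{proposition}\label{reflect}
If $\Eff_\E$ satisfies \Fk{k}, \ax{CF}, \ax{M} or \ax{PS}, then so does $\E$.
\end{proposition}
\begin{proof}
For the first two axioms it suffices to show that $\Gamma K(\nabla\Phi)\subseteq K(\Phi)$ for every test family $\Phi$ in $\E$. Take a witness for $K(\nabla\Phi)$. By Lemma \ref{normal} we may assume that $C\to X'$ is basic and that $G$ is given by a bounded predicate $\gamma$. Each relation
\[ \Gamma G_c=\{(a,b):\gamma(c,a,b)\text{ is inhabited}\} \]
is a total set in $\E$. Let $Z$ consist of the pairs $(x',F)$, where $x'\in X'$ lies over $(k,x)$ and $F$ is an approximate function over $x$ in $\E$, with $\rz{(x',F)}=\rz{x'}$. The predicate $(a,b)\in F$ is an approximate function over $Z$ in $\Eff_\E$, so (\ref{generic}) is realized. By (\ref{paths}) and induction, $b\approx^kb'$ has a realizer only if it is true in $\E$. Hence for each $(x',F)$ there is a $c\in C_{x'}$ with $\Gamma G_c\subseteq F^{[k]}$. Since $\Gamma X'$ covers $\Gamma K(\nabla\Phi)\times X$, the claim follows.

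For \ax{M}, note that if $m$ is monic, then so is $\nabla m$, and $\Gamma\nabla m=m$.

For \ax{PS}, let $B\to X$ be small in $\E$. Cover the power class object of $\nabla B$ over $\nabla X$ by a basic map $C\to X'$, in such a way that membership is given by a bounded predicate $\gamma(c,b)$. Argue as before, now with pairs $(x',S)$ where $S\in\Ps(B_x)$. One finds that every such $S$ equals $\{b:\gamma(c,b)\text{ is inhabited}\}$ for some $c\in C_{x'}$. So $\Ps(B_x)$ is the image of a set.
\end{proof}

The realizers in the next proof are modelled on those used for W-types of assemblies in \cite{BM2}.

\begin{proposition}\label{accreal}
$\Eff_\E$ satisfies \ax{Acc} if and only if $\E$ does.
\end{proposition}
\begin{proof}
We first compute $\Acc(\prec)$ when $Y\to X$ is basic and $\prec$ is given by a bounded predicate $\rho$. Below, $y'$ ranges over the fibre containing $y$. Define a bounded relation on $\NN\times Y$ over $X$ in $\E$ by
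\[ (n',y')\lhd(n,y)\iff\exists r\in\rho(y',y)\ \ n(\rz{y'},r)=n'. \]
Say that $(n,y)$ is \emph{defined} if $n(\rz{y'},r)$ is defined for all $y'$ and $r\in\rho(y',y)$. Let $H$ consist of the pairs from which every finite descending $\lhd$-path, including the path of length $0$, ends in a defined pair. Then $H$ is bounded. We claim that the predicate $\sigma=H\cap\Acc(\lhd)$ gives $\Acc(\prec)$.

For any predicate $P$, the realizers of $\forall y'\prec y\ P(y')$ are, up to currying, the numbers $j$ with $j(\rz{y'},r)\in P(y')$ for all $y'$ and $r\in\rho(y',y)$. For $P=\sigma$ any such $j$ belongs to $\sigma(y)$. So $\sigma$ is progressive.

Now let $P$ be any progressive predicate, so that there is a number $p$ with $p(\rz y,j)\in P(y)$ for all $y$ and all $j$ as above. By the Recursion Theorem, take $g$ with
\[ g(m,n)\simeq p\big(m,\lambda(m',r).\,g(m',n(m',r))\big). \]
The class of pairs $(n,y)$ satisfying $(n,y)\in H\to g(\rz y,n)\in P(y)$ is progressive for $\lhd$. Hence $g$ realizes $\sigma\subseteq P$, and the claim is proved.

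If $\E$ satisfies \ax{Acc}, then $\sigma$ is bounded. By Lemmas \ref{acccover} and \ref{normal}, this gives \ax{Acc} in $\Eff_\E$.

Conversely, let $\prec$ be a bounded relation on a small map $Y\to X$ in $\E$, and apply the computation to $\nabla Y\to\nabla X$. Induction along $\lhd$ shows that $n\in\sigma(y)$ implies that $y$ is accessible in $\E$. Take $n_*$ with $n_*(m,r)=n_*$ for all $m,r$. Induction along $\prec$ shows that $n_*\in\sigma(y)$ for every accessible $y$. So the accessible part in $\E$ is obtained by applying $\Gamma$ to the one in $\Eff_\E$, and it is bounded if the latter is.
\end{proof}

\section{Exponentiation in the realizability category}

To finish the proof of Theorem \ref{main}, we must extract coarse fullness in $\E$ from exponentiation in $\Eff_\E$. Let $\Phi=(X,A,B,\approx)$ be a test family in $\E$. Define a bounded relation $\sim$ on $\nabla B$ over $\nabla X$ by
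\[ n\text{ realizes }b\sim b'\iff b\approx^nb'. \]
It is an equivalence relation: reflexivity is realized by $0$, symmetry by the identity and transitivity by addition. Its quotient $Q_\Phi$ is small over $\nabla X$. Call $\Phi$ \emph{non-trivial} if it holds in $\E$ that for some $x$ the set $A_x$ is inhabited and there is an approximate function over $x$.

\begin{proposition}\label{necessary}
Let $\Phi$ be non-trivial. If the exponential $Q_\Phi^{\nabla A}$ in $\Eff_\E/\nabla X$ is small over $\nabla X$, then $K(\Phi)$ is inhabited.
\end{proposition}
\begin{proof}
Cover the exponential by a basic map $C\to X'$, so that each $c\in C$ over $x$ names a function $\nabla A_x\to(Q_\Phi)_x$. Let $G(c,a,b)$ be the bounded relation $c(a)=[b]$. By Lemma \ref{normal} we may assume that it is given by a bounded predicate $\gamma$.

Let $Z$ consist of the pairs $(x',F)$, where $x'$ lies over $x$ and $F$ is an approximate function over $x$ in $\E$, with $\rz{(x',F)}=\rz{x'}$. Over $Z$ the predicate $(a,b)\in F$ is a total relation, and $1$ realizes that any two of its values at $a$ are equivalent. So it induces a function into $Q_\Phi$, which is named by some $c\in C_{x'}$. Therefore the following is realized over $Z$:
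\begin{equation}\label{key}
\exists c\in C_{x'}\,\big[\,\forall a\,\exists b'\,G(c,a,b')\ \land\ \forall a,b,b'\,\big((a,b)\in F\land G(c,a,b')\to b\sim b'\big)\big].
\end{equation}

We now reason in $\E$. As $X'\to\nabla X$ is a cover and $X$ is inhabited, there is a number $m$ such that every $x$ has a preimage $x'$ with $\rz{x'}=m$. Apply a realizer of (\ref{key}) to $m$, obtaining realizers for the two conjuncts. Apply the first to $\rz a=0$, and let $r$ be the resulting realizer for $G(c,a,b')$. Apply the second to $\rz a=\rz b=\rz{b'}=0$ and to the realizer $\langle0,r\rangle$ of the premise, and call the result $k$. These computations do not depend on $x'$, $F$ or $a$. They terminate because, by non-triviality, there is at least one instance to which they apply.

For $c\in C$ consider the set $G_{c,r}=\{(a,b'):r\in\gamma(c,a,b')\}$. What we have found is this. Whenever $(x',F)\in Z$ and $\rz{x'}=m$, there is a $c\in C_{x'}$ such that $G_{c,r}$ is total, and such that $b\approx^kb'$ for all $(a,b)\in F$ and $(a,b')\in G_{c,r}$. Since $F$ is total, it follows that $G_{c,r}\subseteq F^{[k]}$. Given $x$, take $x'$ over it with $\rz{x'}=m$. Then the set
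\[ \{G_{c,r}:c\in C_{x'}\text{ and }G_{c,r}\text{ is total}\} \]
is as required in Definition \ref{defK}. So $k\in K(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (iii) follows from Theorem \ref{old} and Propositions \ref{chain}, \ref{preserve} and \ref{reflect}.

For (i), if $\E$ satisfies \ax{CF}, then so does $\Eff_\E$, and \PiS{} follows by Proposition \ref{chain}. Conversely, assume \PiS{} in $\Eff_\E$. Any test family $\Phi$ in $\E$ can be made non-trivial by adding a point to $X$ over which $A$ and $B$ are singletons. This does not enlarge $K(\Phi)$, so $K(\Phi)$ is inhabited by Proposition \ref{necessary}.

For (ii), Proposition \ref{split} says that $\Eff_\E$ satisfies \ax{WS} iff it satisfies \PiS{} and \ax{Acc}. By (i) and Proposition \ref{accreal}, this happens iff $\E$ satisfies \ax{CF} and \ax{Acc}. As \ax{CF} implies \PiS, that is equivalent to \ax{CF} and \ax{WS}.
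\end{proof}

\section{Models separating the axioms}

In this section we construct the categories $\E_l$ as categories of sheaves. For the base we need a non-degenerate topos $\Base$ which is also a predicative category with small maps satisfying \ax{M} and \ax{F}. The effective topos with its subcountable maps is one \cite[Section 6]{BM2}, so no large cardinals are required. The reader may prefer to think of the category of sets, with smallness determined by an inaccessible cardinal.

Up to the end of the proof of Theorem \ref{strict} we argue in the internal logic of $\Base$, and the words ``set'' and ``class'' refer to its small maps. In particular, every subclass of a set is a set.

Fix $l\in\{1,2,\dots,\infty\}$ and put $l_n=\min(l,n+1)$. Let $T$ consist of the pairs $(n,j)$ with $n\in\NN$, $j\in\frac12\ZZ$ and $|j|\le l_n$, where all the $(n,0)$ are identified to one point $o$. For fixed $n$ these points form the \emph{$n$-th axis}. We call $(n,j)$ a \emph{vertex} if $j$ is an integer; otherwise it is an \emph{edge}, incident to the vertices $(n,j\pm\frac12)$. So $T$ is a tree made of infinitely many finite paths glued at their midpoints, and every vertex is at distance at most $l$ from $o$.

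Call $U\subseteq T$ \emph{open} if it contains all edges incident to any of its vertices, and either $U$ is finite, or $U$ is cofinite and contains $o$. Opens are given by finite lists, and inclusion and emptiness are decidable. They are closed under finite unions and intersections. Each is a finite union of \emph{elementary} opens, which are of three kinds:
\begin{itemize}
\item a single edge;
\item a vertex other than $o$, together with its incident edges;
\item the vertex $o$, together with its incident edges and all the axes from some $N$ onwards.
\end{itemize}
The \emph{centre} of an elementary open is the edge, the vertex, or $o$, respectively.

\begin{lemma}\label{radius}
Let $W=W_0\cup\dots\cup W_r$ be an open cover of an elementary open whose centre lies in $W_0$. Call two members adjacent if they meet. Then every point of $W$ lies in a member that can be reached from $W_0$ in finitely many steps, and in at most $l$ steps if $l$ is finite. In particular, a function on $W$ that is constant on each $W_i$ is constant.
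\end{lemma}
\begin{proof}
If the centre is not $o$, then $W_0=W$. Otherwise, each point of $W$ is a vertex of $W$ or an edge incident to one, so it suffices to consider vertices. The path from $o$ to such a vertex lies in $W$ and has length at most $l$. Opens containing consecutive vertices on this path share the edge between them.
\end{proof}

Let $\mathbb C$ be the category whose objects are the opens, and whose morphisms are the functions between them that are \emph{inclusions or constant}. Finite open covers generate a Grothendieck topology on $\mathbb C$. Indeed, they pull back along inclusions, and a constant map factors through some member of any cover of its codomain. We let $\E_l$ be the topos of sheaves on $\mathbb C$ in $\Base$. We write $hU$ for the sheafified representable on $U$, and $x\cdot g$ for the restriction of a section $x$ along $g$. The constant sheaf $\Delta S$ consists of the functions $U\to S$ that are constant on the members of some finite open cover.

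Fix an open $p$ consisting of a single edge. It is terminal in $\mathbb C$, and the morphisms $p\to U$ are the points of $U$. Every cover of $p$ contains $p$, so an epimorphism of sheaves is surjective at $p$. A section $x\in X(U)$ is \emph{constant} if it is the restriction of an element of $X(p)$, and \emph{locally constant} if it is constant on the members of a cover. For inhabited $U$, it is constant iff $x=x\cdot c$ for some, or equivalently every, constant map $c:U\to U$.

\begin{definition}
A map $f:Y\to X$ belongs to $\Sm_l$ if
\begin{itemize}
\item[(S1)] the fibres of every $Y(U)\to X(U)$ are sets, and
\item[(S2)] a section $y$ is locally constant whenever $fy$ is.
\end{itemize}
\end{definition}

By (S2), the pullback of $f\in\Sm_l$ along an element $x_0\in X(p)$ is the constant sheaf on the fibre of $Y(p)$ over $x_0$. To verify (S1), it suffices to find for each $x\in X(U)$ a set $\Sigma$ of sections of $Y$ such that each $y$ over $x$ is glued from finitely many members of $\Sigma$. For then the fibre over $x$ is the image of a set of finite lists. We call this the \emph{gluing criterion}.

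Suppose we are given a class $I$ and, for each $i\in I$, an open $U_i$, a set $J_i$ and injective morphisms $m_{ij}:V_{ij}\to U_i$ for $j\in J_i$. We call the induced map
\[ \coprod_{i\in I}\coprod_{j\in J_i}hV_{ij}\longrightarrow\coprod_{i\in I}hU_i \]
a \emph{standard map}. For $f:Y\to X$ and $x\in X(U)$, a \emph{generator over $x$} is a pair $(m,y)$, with $m:V\to U$ injective and $y\in Y(V)$ lying over $x\cdot m$.

\begin{lemma}\label{standard}
\begin{enumerate}
\item Standard maps belong to $\Sm_l$.
\item If $f\in\Sm_l$, the generators over $x$ form a set and generate the sheaf $hU\times_XY$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A section $x$ of the codomain is given on some finite cover by pairs $(i,g)$, with $g$ a morphism into $U_i$. A section over $x$ is locally given by triples $(i,j,g')$, where $(i,g)$ is one of these finitely many pairs and $m_{ij}g'$ is a restriction of $g$. Such triples form a set, so the gluing criterion applies. If $x$ is constant, we may take $g$ constant. Then $g'$ is constant because $m_{ij}$ is injective. This proves (S2).

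(2) The generators form a set by (S1). A section of $hU\times_XY$ is locally a pair $(g,y)$ with $fy=x\cdot g$. If $g$ is an inclusion, this is a generator. If $g$ is constant with value $t$, then by (S2) it is locally the restriction of a generator $(t,y_0)$ with $y_0\in Y(p)$.
\end{proof}

\begin{proposition}\label{model}
$(\E_l,\Sm_l)$ is a predicative category with small maps satisfying \ax{M}, \PiS{} and \ax{WS}.
\end{proposition}
\begin{proof}
Being a topos with a natural numbers object, $\E_l$ is an exact positive Heyting category and has all dependent products and W-types \cite{MP}.

Both (S1) and (S2) are stable under pullback and composition, which gives \ax{A1} and \ax{A5}. A section of a sum lies locally in one summand, and a section of $\Delta S$ is locally an element of $S$. With the gluing criterion this gives \ax{A3}, \ax{A4} and \ax{NS}.

A monomorphism $f$ satisfies (S1) by \ax{M} in $\Base$. It satisfies (S2) because $fy=(fy)\cdot c$ implies $y=y\cdot c$. So \ax{M} holds, and with it \ax{A8} and \ax{A9}.

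For \ax{A2} and \ax{A6}, suppose that $Y\to X$ is covered by a map $Y'\to X'$ in $\Sm_l$. A section $x$ lifts to sections $x'_i$ of $X'$ on some finite cover. A section over $x$ is glued from images of sections of $Y'$ over restrictions of the $x_i'$, and these form a set. This proves (S1). If $x$ is constant, it lifts to a constant section of $X'$, and so (S2) follows from (S2) for $Y'\to X'$.

For \ax{A7}, let $f:Y\to X$ be in $\Sm_l$ and let $q:Z\to Y$ be a cover. For $x\in X(U)$, the generators $(m,y)$ over $x$ for which $y$ lifts along $q$ form a set. They still generate $hU\times_XY$, as every generator lifts locally. By collection in $\Base$ there is a set $J$ of generators $(m,z)$ for $fq$ over $x$ whose images include all of them. Let $I$ be the class of all such triples $(U,x,J)$. The resulting standard map covers $f$ by a square whose top arrow factors through $q$.

In particular, each map in $\Sm_l$ is covered by a standard map. Let $E\to R$ be a representation in $\Base$. Let $\pi$ be the standard map indexed by all triples consisting of an open $U$, an $r\in R$ and an $E_r$-indexed family of injective morphisms into $U$. Any standard map can be reindexed over the class of triples $(i,r,s)$ with $s:E_r\to J_i$ surjective. The result covers the given map and is a pullback of $\pi$. So $\pi$ is a representation.

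For \PiS, let $A\to X$ and $B\to X$ be in $\Sm_l$. A section of their exponential over $x\in X(U)$ is a natural family of functions from the fibre of $A(V)$ over $x\cdot g$ to that of $B(V)$, indexed by the morphisms $g:V\to U$. These families form a set by \PiS{} in $\Base$, which proves (S1). For (S2) we may assume that $U$ is elementary and that $x$ is the restriction of some $x_0\in X(p)$. The pullbacks of $A$ and $B$ along $x_0$ are constant sheaves $\Delta A_0$ and $\Delta B_0$. So a section over $x$ is an $A_0$-indexed family of elements of $(\Delta B_0)(U)$. By Lemma \ref{radius} each of these is constant, and hence so is the section.

Finally, \ax{M} implies \ax{Acc}, so \ax{WS} follows from Proposition \ref{split}.
\end{proof}

\begin{proposition}\label{upper}
For finite $l$, the category $\E_l$ satisfies \Fk{l}.
\end{proposition}
\begin{proof}
Let $(X,A,B,\approx)$ be a test family, and let $M\to X$ be the object with fibres $\mv(A_x,B_x)$. By \ax{M}, a section of $M$ over $x\in X(U)$ is just a subsheaf of $hU\times_XA\times_XB$ covering $hU\times_XA$.

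We first show that there is a set of sections of $M$ over $x$ such that every section over $x$ contains one of them. For a generator $(m:V\to U,a)$ of $A$ over $x$, consider the set of finite lists $(V_i,b_i)_i$ in which the $V_i$ cover $V$ and $b_i\in B(V_i)$ lies over the restriction of $x\cdot m$. A section $F$ of $M$ determines a multi-valued choice of such lists, namely those for which each $V_i$ forces $(a,b_i)\in F$. Conversely, for any multi-valued choice the pairs $(a|_{V_i},b_i)$ generate a subsheaf, which is total by Lemma \ref{standard}. This subsheaf lies in $F$ if the choice is contained in the one determined by $F$. So the claim follows from \ax{F} in $\Base$.

By collection, for each $x\in X(U)$ there is therefore a set $J$ of generators $(m,G)$ of $M$ over $x$ with the following property: for each injective $m$, every section of $M$ over $x\cdot m$ contains some $G$ with $(m,G)\in J$. The class of all such triples $(U,x,J)$ indexes a standard map $C\to X'$, which comes with a cover $X'\to X$ and a map $C\to M$. We show that this is a witness for $\{l\}$.

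So take $(U,x,J)$, a morphism $g:W\to U$, and a section $F$ of $M$ over $x\cdot g$ that is forced to be an approximate function. We must show that $W$ forces (\ref{generic}) with $k=l$, and we may assume that $W$ is elementary, with centre $w$. If $g$ is an inclusion, $F$ itself contains some $G$ with $(g,G)\in J$, and we are done.

Suppose that $g$ is constant with value $t$. The pullbacks of $A$, $B$ and $\approx$ along $x\cdot t\in X(p)$ are the constant sheaves on sets $A_0$ and $B_0$ and a relation $\approx_0$. Put
\[ F_0=\{(a,b)\in A_0\times B_0:\text{some open }W_0\subseteq W\text{ containing }w\text{ forces }(a,b)\in F\}. \]
For each $a\in A_0$ there are a cover $W_1,\dots,W_r$ of $W$ and elements $b_i\in B_0$ such that $W_i$ forces $(a,b_i)\in F$. So $F_0$ is total. Hence $\Delta F_0$ is a section of $M$ over $x\cdot t$, and it contains some $G$ with $(t,G)\in J$.

It now suffices to show that $W$ forces $(a,b_0)\in F^{[l]}$ for each $(a,b_0)\in F_0$. Take $W_0$ as in the definition of $F_0$ and add it to the cover $W_1,\dots,W_r$. If $W_i$ and $W_j$ share a point, then restricting to that point gives $b_i\approx_0b_j$. So each $W_i$ that can be reached from $W_0$ in at most $l$ steps forces $(a,b_0)\in F^{[l]}$. By Lemma \ref{radius}, these cover $W$.
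\end{proof}

Let $\Phi_\ZZ$ be the test family $(1,\NN,\ZZ,\approx)$ in $\E_l$, with $m\approx m'$ iff $|m-m'|\le1$.

\begin{proposition}\label{lower}
If $k<l$ is a natural number, then $p$ does not force $k\in K(\Phi_\ZZ)$.
\end{proposition}
\begin{proof}
For $t\in T$ put $t_n=j$ if $t=(n,j)$, and $t_n=0$ if $t$ is not on the $n$-th axis. The sets
\[ W_{n,m}=\{t\in T:|t_n-m|<1\}\qquad(n\in\NN,\ m\in\ZZ) \]
are open. For fixed $n$, finitely many of them cover $T$, and $W_{n,m}$ meets $W_{n,m'}$ only if $|m-m'|\le1$. So the subsheaf $F$ of $hT\times\Delta(\NN\times\ZZ)$ whose component at $(n,m)$ is $hW_{n,m}$ is an approximate function at stage $T$.

Suppose that $p$ forces $k\in K(\Phi_\ZZ)$. Then there is a section $C$ of $\Ps(\mv(\NN,\ZZ))$ at $p$ as in Definition \ref{defK}. Applying its defining property to $F$, we find an open $V$ containing $o$ and a section $G$ of $\mv(\NN,\ZZ)$ at $V$ such that $V$ forces $G\in C$ and $G\subseteq F^{[k]}$. The projection from the membership relation to $\Ps(\mv(\NN,\ZZ))$ is small and $C$ is constant, so $G$ is locally constant by (S2). Shrinking $V$ around $o$, we may assume that $G$ is the restriction of a section $G_0$ at $p$.

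Since $V$ is cofinite, it contains the whole $n$-th axis for some $n$ with $l_n\ge k+1$. Since $G_0$ is total, $p$ forces $(n,m)\in G_0$ for some $m$. Thus $V$ forces $(n,m)\in F^{[k]}$. Now restrict along the points $(n,k+1)$ and $(n,-k-1)$. At the first, the only value of $F$ at $n$ is $k+1$; at the second, it is $-k-1$. So $m$ is within distance $k$ of both numbers, which is impossible.
\end{proof}

Theorem \ref{strict} follows from Propositions \ref{model}, \ref{upper} and \ref{lower}. For item (ii), note that if $K(\Phi_\ZZ)$ were inhabited, then $p$ would force $k\in K(\Phi_\ZZ)$ for some natural number $k$.

\begin{proof}[Proof of Corollary \ref{conj}]
Let $\E=\E_\infty$. By Theorem \ref{main}, $\Eff_\E$ satisfies neither \PiS{} nor \ax{WS}. It is the exact completion of $\Asm_\E$, whose display maps are representable and inherit \ax{M}, \PiS{} and \ax{WS} from $\E$ by \cite[Sections 3 and 4]{BM2}. This proves the first statement.

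The model of set theory in a predicative category with small maps is the initial algebra $V\cong\Ps V$. It validates Exponentiation when \PiS{} holds \cite[Section 7]{BM1}, so it does in $\E$.

Now consider $V$ in $\Eff_\E$. The object $\NN$ embeds in $V$, and if $Y$ embeds in $V$, then so does $\Ps Y$. The bounded predicate $m=n$ on $\NN\times\nabla\NN$ is classified by a monomorphism $\nabla\NN\to\Ps\NN$, so $\nabla\NN\cong\nabla\ZZ$ embeds in $V$. So does $Q=Q_{\Phi_\ZZ}$, which is a subobject of $\Ps(\nabla\ZZ)$. Being small, $\nabla\NN$ and $Q$ are thus the objects of elements of two sets $a,b\in V$. If $V$ validated Exponentiation, $Q^{\nabla\NN}$ would be the object of elements of the set $b^a$, and hence small. By Proposition \ref{necessary}, $K(\Phi_\ZZ)$ would be inhabited, contradicting Proposition \ref{lower}.
\end{proof}

\appendix

\section{Axioms for small maps}

We follow \cite{BM1} and \cite[Appendix B]{BM2}. Let $\E$ be a positive Heyting category. A map $Y'\to X'$ \emph{covers} $Y\to X$ if they form a commuting square in which both $X'\to X$ and $Y'\to X'\times_XY$ are covers. A class $\Sm$ is a \emph{class of small maps} if it satisfies the axioms below. A subobject is \emph{bounded} if its inclusion is small.
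\begin{description}
\item[(A1)] Pullbacks of small maps are small.
\item[(A2)] A map is small if its pullback along some cover is.
\item[(A3)] The sum of two small maps is small.
\item[(A4)] The objects $0$, $1$ and $1+1$ are small.
\item[(A5)] Composites of small maps are small.
\item[(A6)] If $gf$ is small and $f$ is a cover, then $g$ is small.
\item[(A7)] Given a small map $Y\to X$ and a cover $Z\to Y$, some small map $Y'\to X'$ covers $Y\to X$ in such a way that $Y'\to Y$ factors through $Z$.
\item[(A8)] Universal quantification along small maps preserves boundedness.
\item[(A9)] Diagonals are small.
\end{description}
For a \emph{class of display maps} one omits \ax{A2} and requires \ax{A6} only for monic $g$.

The pair $(\E,\Sm)$ is a \emph{predicative category with small maps} if, in addition, the following hold.
\begin{description}
\item[($\Pi$E), (WE)] Small maps are exponentiable and have W-types.
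\item[(NS)] There is a natural numbers object, and it is small.
\item[(Representability)] There is a small map $\pi$ such that each small map is covered by a pullback of $\pi$.
\item[(Exactness)] Bounded equivalence relations have stable quotients.
\end{description}

The additional axioms are the following. As in \cite{BM1}, they are required in every slice.
\begin{description}
\item[(M)] Every subobject is bounded.
\item[(PS)] If $Y$ is small, then so is $\Ps Y$.
\item[($\Pi$S)] Dependent products along small maps preserve small maps.
\item[(WS)] The W-type of a map between small objects is small.
\item[(F)] For a map $\phi:B\to A$ between small objects, it holds internally that there is a set of multi-valued sections of $\phi$ such that every multi-valued section contains one of them. Here a multi-valued section is a set $P\subseteq B$ that $\phi$ maps onto $A$.
\end{description}
The axiom \ax{AMC} of \cite{BM4} is mentioned only for comparison. It says that for each set there is a set of surjections onto it such that every surjection onto it is refined by one of them.

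\end{document}
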